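\documentclass{PoS}
\usepackage{amsmath,amssymb}

\title{Colour decoherence of jets with any number of partons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\ShortTitle{Colour decoherence of jets with any number of partons}

\abstract{A quark-antiquark antenna crossing a QCD medium keeps a fraction $1-\Delta_{med}$ of its colour correlation. In this manuscript, this law is extended to the full colour density matrix of $n$ eikonal partons, at a finite number of colours $N$. First, I prove that the largest surviving fraction lies between $1-\Delta_{med}$ and $(1-\Delta_{med})^\kappa$, where $\Delta_{med}$ refers to the closest pair and $\kappa$ depends neither on $n$ nor on the geometry. For $N=3$ in the harmonic approximation, $\kappa>1/19$. Second, correlations among $k$ partons are shown to decay at a rate that grows at least as $(k/\ln k)^{1/3}$, for harmonic, Gyulassy-Wang and hard-thermal-loop scattering. Finally, the antenna law is shown to be exact, $\kappa=1$, at every multiplicity once $N$ exceeds an absolute constant, and consequences for colour flow are derived.}

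\begin{document}

\section{Introduction}
\label{sec1}

\par The colour state in which a jet leaves the quark-gluon plasma controls its later radiation and its hadronization. The basic result on this state, reviewed in \cite{review}, concerns a quark-antiquark antenna of opening angle $\theta$ \cite{antenna1,antenna2}. After a length $L$ of medium with adjoint transport coefficient $\hat q$, the colour correlation of the pair is multiplied by
\begin{equation}
\label{eq:antenna}
1-\Delta_{med}=\exp\left[-\frac{1}{12}\,\hat q\,\theta^2L^3\right].
\end{equation}
The picture of a jet as a set of independent, resolved subjets \cite{subjets} extrapolates this formula to many partons.

\par The two-parton problem has since been refined to include transverse motion \cite{bdim,beyond}, a finite formation time \cite{abreu}, realistic scattering rates \cite{andres} and finite $N$ \cite{leitao,arleo}. For more partons, evolution matrices are known for any number of Wilson lines \cite{fukushima,isaksen}. Their dimension grows factorially, and they have been solved numerically for a few lines or expanded at large $N$ with the number of lines fixed \cite{fukushima,isaksen,dominguez}. To my knowledge, no bound on their decay rates that is uniform in the multiplicity has been given.

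\par Such a bound does not follow from (\ref{eq:antenna}), because a collective correlation can outlive all pair correlations. In the harmonic approximation the medium couples only to the total dipole moment of the lines. Abelian charges $+,-,+,-$ at the corners of a parallelogram have no dipole moment, and their correlator never decays, however far apart they are. The question is whether many non-Abelian charges can come arbitrarily close to this situation. I show that they cannot.

\par The setup and the result are given in section \ref{sec2}. Three and four lines are treated in section \ref{sec3}, and in section \ref{sec4} the problem with any number of lines is reduced to the four-line one. The decay of many-body correlations and realistic scattering rates are addressed in section \ref{sec5}. Exactness of the antenna law and colour flow are the subject of section \ref{sec6}, and section \ref{sec7} contains a summary.

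\section{Many partons within the Wilson-line formalism}
\label{sec2}

Consider $n\ge2$ quarks, antiquarks and gluons of $SU(N)$, $N\geq2$, on trajectories $\mathbf{x}_i=\mathbf{n}_it$, where $t$ is the light-cone time and the $\mathbf{n}_i$ are distinct. The smallest angle is $\theta=\min_{i\neq j}|\mathbf{n}_i-\mathbf{n}_j|$, and the smallest distance is $d=\theta t$. Each parton is rotated by a Wilson line $\mathcal{P}\exp\{ig\int dt\,A_-^a(t,\mathbf{x}_i)\,t_i^a\}$. The medium average $\mathbb{E}$ is the usual Gaussian one,
\begin{equation}
g^2\,\mathbb{E}\,A_-^a(t,\mathbf{x})A_-^b(t',\mathbf{y})=2\delta^{ab}\delta(t-t')\,\Gamma_t(\mathbf{x},\mathbf{y}).
\end{equation}
Since a covariance is positive, $\Gamma_t(\mathbf{x}_i,\mathbf{x}_j)=\xi_i\cdot\xi_j$ for some Euclidean vectors $\xi_i$. Define $s_{ij}=|\xi_i-\xi_j|^2$ and $T_i^a=[t_i^a,\,\cdot\,]$. Expanding the Wilson lines to second order over a time step, the averaged colour density matrix obeys
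\begin{equation}
\label{eq:H}
\frac{d\rho}{dt}=-H\rho,\qquad H=\sum_aJ^a\cdot J^a,\qquad J^a=\sum_i\xi_iT_i^a .
\end{equation}
Once the colours of the rest of the event are summed over, $\rho$ is a singlet: it is annihilated by $T^a=\sum_iT_i^a$. On singlets,
\begin{equation}
H=-\sum_{i<j}s_{ij}\,T_i\cdot T_j .
\end{equation}

\par Three media will be considered, all with $s_{ij}=s(|\mathbf{x}_i-\mathbf{x}_j|)$ and with parameters that may depend on time. The harmonic approximation is $Ns(r)=\hat qr^2/4$. The Gyulassy-Wang (GW) \cite{gw} and hard-thermal-loop (HTL) \cite{htl} media have $s(r)=2\int_{\mathbf{q}}\gamma(\mathbf{q})(1-\cos\mathbf{q}\cdot\mathbf{r})$, where $\int_{\mathbf{q}}=\int d^2\mathbf{q}/(2\pi)^2$ and
\begin{equation}
\label{eq:media}
\begin{aligned}
\gamma_{GW}&=\frac{\gamma_0}{(\mathbf{q}^2+\mu^2)^2}, & s_{GW}(r)&=\frac{\gamma_0}{2\pi\mu^2}\left[1-\mu rK_1(\mu r)\right],\\
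\gamma_{HTL}&=\frac{\gamma_0}{\mathbf{q}^2(\mathbf{q}^2+\mu^2)}, & s_{HTL}(r)&=\frac{\gamma_0}{\pi\mu^2}\left[K_0(\mu r)+\ln\frac{\mu r}{2}+\gamma_E\right].
\end{aligned}
\end{equation}
In each case $s(r)$ is increasing, so $s_{ij}\ge s\equiv s(d)$. The antenna parameter of the closest pair is $1-\Delta_{med}=\exp[-N\int_0^Ldt\,s]$, which reduces to (\ref{eq:antenna}) for constant $\hat q$.

\par Fully decorrelated partons are described by $\rho_\infty=\mathbf{1}/\mathcal{D}$, with $\mathcal{D}$ the dimension of the colour space. Using the norm $\|X\|^2=\mathrm{Tr}\,X^\dagger X$, define the decoherence parameter of the whole jet by
\begin{equation}
1-\Delta_n=\sup_{\rho(0)}\frac{\|\rho(L)-\rho_\infty\|}{\|\rho(0)-\rho_\infty\|},
\end{equation}
where the supremum is over all singlet $\rho(0)\neq\rho_\infty$. The main result reads
\begin{equation}
\label{eq:main}
\boxed{\;1-\Delta_{med}\;\le\;1-\Delta_n\;\le\;(1-\Delta_{med})^{\kappa}\;}
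\end{equation}
for every $n$ and every arrangement of the partons, with the following exponents.
\begin{itemize}
\item[(a)] In the harmonic approximation one can take
\begin{equation}
\label{eq:kappa}
\kappa=\kappa_N\equiv\frac{N-1}{2N}\,\frac{\ln\left[(N^2+2)/3\right]}{\ln\left[54(N^2-1)^2\right]},\qquad\kappa_3>\frac1{19}.
\end{equation}
\item[(b)] In all three media one can take $\kappa=b$, an absolute positive constant. Moreover, the part of $\rho$ that correlates exactly $k$ partons is damped at least by the factor $(1-\Delta_{med})^{b(k/\ln k)^{1/3}}$.
\item[(c)] In all three media one can take $\kappa=1$, so that $\Delta_n=\Delta_{med}$, if $n\le3$, or if $n=4$ and there are no gluons. The same holds for \emph{every} $n$ if $N\ge N_0$, where $N_0$ is an absolute constant.
\end{itemize}
Since $19^{1/3}<2.7$, statement (a) has a simple meaning for $N=3$ and constant $\hat q$. To reach a given degree of decoherence, a jet of any multiplicity needs at most $2.7$ times the path length needed by its narrowest antenna.

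\par The lower bound in (\ref{eq:main}) is immediate: $t_i\cdot t_j$ is an eigenvector of $H$ with eigenvalue $Ns_{ij}$, and a small multiple of it can be added to $\rho_\infty$.

\par For the upper bound, decompose the operators on each parton into irreducible representations of $T_i^a$. The trivial one consists of multiples of the identity. A choice of one component for each parton defines a \emph{sector}, and the $k$ partons with a nontrivial component are its \emph{lines}. Sectors are mutually orthogonal and are preserved by $H$ at all times. The sector with $k=0$ contains $\rho_\infty$, and those with $k=1$ contain no singlet. If all singlet eigenvalues of $H$ in a sector are at least $E_0(t)$, then by (\ref{eq:H}) the norm of that component of $\rho$ is multiplied by at most $\exp[-\int dt\,E_0]$. It is therefore enough to bound the eigenvalues at a fixed time.

\par From now on, $\psi$ is a normalized singlet eigenvector with eigenvalue $E$, in a sector with $k\ge2$ lines, and
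\begin{equation}
C_i=T_i\cdot T_i,\qquad\mathcal{C}=\sum_iC_i,\qquad D=N^2-1 .
\end{equation}
The aim is to show that $E\ge\kappa Ns$. Norms include the sum over any free indices.

\section{Colour (de)coherence of three and four lines}
\label{sec3}

Some standard facts of representation theory are needed. With roots of unit length, a line of highest weight $\lambda_i$ has $C_i=\lambda_i^2+2\delta\cdot\lambda_i$, where $\delta$ is half the sum of the positive roots. The largest eigenvalue of $T_i\cdot T_j$ is $\lambda_i\cdot\lambda_j$. Our lines are nontrivial and have zero $N$-ality, so $\lambda_i$ is the highest root plus a sum of positive roots. Hence $C_i-\lambda_i^2\ge N-1$ and $C_i\ge N$. For two lines, this gives $E=C_1s_{12}\ge Ns$.

\par On a singlet of three lines, each $T_i\cdot T_j$ is a number. If none is positive, then $E\ge s\,\mathcal{C}/2\ge3Ns/2$. Otherwise, let $w=T_1\cdot T_3>0$. Using $\sqrt{s_{13}}\le\sqrt{s_{12}}+\sqrt{s_{23}}$ and $w\le|\lambda_1||\lambda_3|$,
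\begin{equation}
\label{eq:three}
\begin{aligned}
E&=(C_1+w)s_{12}+(C_3+w)s_{23}-ws_{13}\ge C_1s_{12}+C_3s_{23}-2w\sqrt{s_{12}s_{23}}\\
&\ge(C_1-\lambda_1^2)s_{12}+(C_3-\lambda_3^2)s_{23}\ge2(N-1)s\ge Ns .
\end{aligned}
\end{equation}

\par Consider next the operator $H_4$ for singlets of four adjoint lines, whose positions may coincide. Such correlators were computed explicitly in \cite{kovner}. What is needed here is a bound valid for every geometry. The three pairings of the lines have weights $s_{12}+s_{34}$, $s_{13}+s_{24}$ and $s_{14}+s_{23}$. Call these $a_1\le a_2\le a_3$ in increasing order. The identity
\begin{equation}
s_{12}+s_{34}+s_{13}+s_{24}-s_{14}-s_{23}=|\xi_1+\xi_4-\xi_2-\xi_3|^2
\end{equation}
and its permutations give $a_3\le a_1+a_2$.

\par On singlets $T_1\cdot T_2=T_3\cdot T_4$, and likewise for the other pairings. Let $h_p$ be the operator $-T_i\cdot T_j$ of the pairing with weight $a_p$. Then $-1\le h_p\le N$ and $h_1+h_2+h_3=N$, so that
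\begin{equation}
\label{eq:four}
H_4=\sum_pa_ph_p=Na_1+(a_2-a_1)(N-h_1)+(a_3-a_2)h_3\;\ge\;(N-1)\,a_1 .
\end{equation}
Four adjoint lines can thus decay slowly only if they form two close pairs. This is the property that fails for Abelian charges. With all $s_{ij}\geq s$, it gives $E\ge2(N-1)s\ge Ns$. Quarks and antiquarks produce only adjoint lines, so the first sentence of (c) is proved.

\par A refinement will be used in section \ref{sec5}. Suppose $a_1>0$ and $h_1v=(N/2)v$, so that the pairs of the lightest pairing are in the adjoint representation. Then, with $u=(N-1)\tau\geq0$,
\begin{equation}
\label{eq:refined}
\|e^{-\tau H_4}v\|\le\left[e^{-ua_2/2}+\frac{4a_1}{a_2}\,e^{-ua_1}\right]\|v\| .
\end{equation}
For $a_2<2a_1$, this follows from (\ref{eq:four}). For $a_2\ge2a_1$, write $V=(a_3-a_2)h_3$, which has norm at most $Na_1$. Since $(H_4-V)v=\omega v$ with $\omega=N(a_1+a_2)/2$,
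\begin{equation}
e^{-\tau H_4}v=e^{-\tau\omega}v-\int_0^\tau dt\,e^{-(\tau-t)H_4}\,Ve^{-t\omega}v .
\end{equation}
By (\ref{eq:four}), the integral has norm at most $Na_1e^{-ua_1}\|v\|/[\omega-(N-1)a_1]$. The denominator is at least $N(a_2-a_1)/2\ge Na_2/4$, which proves (\ref{eq:refined}).

\section{Colour (de)coherence at any multiplicity}
\label{sec4}

A slowly decaying state must remain a singlet in most medium configurations. This can be excluded using only the first two moments of its total charge squared, which involve at most four Wilson lines. The argument is a form of the Paley-Zygmund second-moment method \cite{pz}. For finite non-Abelian groups, Gowers and Viola \cite{gowers} also deduce mixing of many factors from that of a few, by other means and with bounds that depend on the number of factors.

\par Freeze the $\xi_i$ and let the lines propagate for an auxiliary time $\tau$. Let $W$ be the tensor product of their Wilson lines, so that $\mathbb{E}\,W=e^{-\tau H}$ and $W^\dagger T_i^aW=U_i^{ab}T_i^b$, with $U_i$ the adjoint Wilson line. Then
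\begin{equation}
W^\dagger T^2W=\mathcal{C}+Z,\qquad Z=\sum_{i\ne j}(U_i^TU_j)^{ab}\,T_i^aT_j^b .
\end{equation}
Set $z=\mathbb{E}\langle\psi|Z|\psi\rangle/\mathcal{C}$ and $\epsilon=\mathbb{E}\|Z\psi\|^2/\mathcal{C}^2$. Since $\psi$ is a singlet, $\langle\psi|W(\mathcal{C}+Z)=\langle\psi|T^2W=0$. For any real $\beta$ one therefore has $e^{-\tau E}=\mathbb{E}\langle\psi|W[1-\beta(1+Z/\mathcal{C})]|\psi\rangle$. The Cauchy-Schwarz inequality gives
\begin{equation}
\label{eq:pz}
e^{-2\tau E}\le\min_\beta\left[1-2\beta(1+z)+\beta^2(1+2z+\epsilon)\right]=\frac{\epsilon-z^2}{1+2z+\epsilon}.
\end{equation}

\par To bound the moments, let $K_{ij}=e^{-(N-1)\tau s_{ij}}$ for $i\ne j$, $K_{ii}=0$ and $c_i=\sqrt{C_i}$. Suppose that all row sums of $K$ are at most $\eta$. Then the operator norm of $K$ is at most $\eta$, and $\sum c_iK_{ij}c_j\le\eta\,\mathcal{C}$. As $\mathbb{E}\,U_i^TU_j=e^{-N\tau s_{ij}}\mathbf{1}$, it follows that $|z|\le\eta$. The second moment is
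\begin{equation}
\label{eq:second}
\epsilon\,\mathcal{C}^2=\sum_{i\ne j,\;l\ne m}G^{abcd}_{ijlm}\,\langle\psi|T_i^aT_j^bT_l^cT_m^d|\psi\rangle,\qquad G_{ijlm}=e^{-\tau H_4}v_0 ,
\end{equation}
where $v_0^{abcd}=\delta^{ab}\delta^{cd}$ has norm $D$, and $H_4$ refers to adjoint lines at the positions of $i,j,l,m$. Because $\sum_{abcd}\|T_i^aT_j^bT_l^cT_m^d\psi\|^2=C_iC_jC_lC_m$, any tensor $G$ contributes at most $c_ic_jc_lc_m\|G\|$ to a term of (\ref{eq:second}). There are two kinds of terms.

\par If $\{l,m\}\ne\{i,j\}$, equation (\ref{eq:four}) gives
\begin{equation}
\|G_{ijlm}\|\le D\left[K_{ij}K_{lm}+(\delta_{il}+K_{il})(\delta_{jm}+K_{jm})+(\delta_{im}+K_{im})(\delta_{jl}+K_{jl})\right].
\end{equation}
The products of two Kronecker symbols vanish for these terms. Their sum is thus at most $D(4\eta+3\eta^2)\mathcal{C}^2$.

\par If $(l,m)=(i,j)$, then $H_4=s_{ij}(T_1+T_3)^2$. Its kernel is spanned by $\delta^{ac}\delta^{bd}$, and its other eigenvalues are at least $Ns_{ij}$. Hence $G_{ijij}^{abcd}$ equals $\delta^{ac}\delta^{bd}/D$ plus a tensor of norm at most $DK_{ij}$, and the term is at most $C_iC_j(1/D+DK_{ij})$. The term with $(l,m)=(j,i)$ is identical. The sum $\sum C_iK_{ij}C_j$ is bounded both by $\eta\sum C_i^2$ and by $\eta(\mathcal{C}^2-\sum C_i^2)$, and so by $\eta\,\mathcal{C}^2/2$. Adding all terms,
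\begin{equation}
\epsilon\le\frac2D+D(5\eta+3\eta^2).
\end{equation}
The number of lines and their Casimirs have dropped out.

\par Now take $\eta=1/(6D^2)$. Since $D\ge3$, one finds $D\epsilon\le17/6+1/(12D^2)\le3(1-2\eta)$. The right-hand side of (\ref{eq:pz}) is then at most $\epsilon/(1-2\eta+\epsilon)\le3/(D+3)$. For any Gaussian medium, therefore,
\begin{equation}
\label{eq:general}
E\ge\frac1{2\tau}\ln\frac{N^2+2}{3}\qquad\text{whenever}\qquad\max_i\sum_{j\ne i}e^{-(N-1)\tau s_{ij}}\le\frac1{6D^2}.
\end{equation}

\par It remains to choose $\tau$. For $w\ge1$, let $\nu_i(w)$ be the number of lines $j\ne i$ with $s_{ij}\le ws$. In the harmonic approximation, these lie within a distance $d\sqrt w$ of line $i$. Discs of radius $d/2$ around the lines are disjoint, so a comparison of areas gives
\begin{equation}
\label{eq:packing}
\nu_i(w)\le(2\sqrt w+1)^2-1\le6w+2 .
\end{equation}
With $y=(N-1)\tau s$, the sum in (\ref{eq:general}) equals $\int_1^\infty dw\,\nu_i(w)\,ye^{-yw}\le(8+6/y)e^{-y}$. The choice $y=\ln(54D^2)>6$ meets the condition. This gives $E\ge\kappa_NNs$ and proves (a).

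\par Only $C_i>0$ was used in this section. The bound thus applies to a singlet correlator of any number of Wilson lines, in any nontrivial irreducible representations and on any trajectories. In the harmonic approximation, each instantaneous decay rate is at least $\kappa_N\hat q\,d^2/4$, with $d$ the smallest distance between the lines.

\section{Many-body colour correlations}
\label{sec5}

Statement (b) follows from the bound
\begin{equation}
\label{eq:growth}
E\ge b\,Ns\left(\frac{k}{\ln k}\right)^{1/3},
\end{equation}
because $k/\ln k>1$. Below, $\lesssim$ denotes an inequality up to a constant that is independent of $N$, $k$, the geometry and the medium parameters. I first prove (\ref{eq:growth}) when $\nu_i(w)\lesssim w$, which covers the harmonic approximation by (\ref{eq:packing}).

\par Work in units where $s=1$. The $p$-th nearest neighbour of a line then has $s_{ij}\gtrsim p$. For $0<u\le1$, this gives
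\begin{equation}
\label{eq:sums}
\sum_je^{-us_{ij}/2}\lesssim\frac1u,\qquad\sum_{j\ne i}\frac{e^{-us_{ij}/2}}{\sqrt{s_{ij}}}\lesssim\frac1{\sqrt u},\qquad\sum_{j\ne i}\frac1{s_{ij}}\lesssim\ln k .
\end{equation}
The proof uses an uncertainty relation, as in \cite{stringari}, with a Hermitian operator similar to the Yangian generator of \cite{haldane}:
\begin{equation}
Y^a=\sum_{i\ne j}\frac{\xi_i-\xi_j}{s_{ij}}\,f^{abc}T_i^bT_j^c,\qquad\sum_a\left(J^a\cdot Y^a-Y^a\cdot J^a\right)=iN\sum_{i\ne j}T_i\cdot T_j .
\end{equation}
On $\psi$, the commutator equals $-iN\mathcal{C}$, with $\mathcal{C}\ge Nk$. Also $\|J\psi\|^2=E$ and $\psi=e^{\tau E}\,\mathbb{E}\,W\psi$. The Cauchy-Schwarz and Jensen inequalities then give
\begin{equation}
\label{eq:uncertainty}
N^4k^2\le4E\,\|Y\psi\|^2\le4E\,e^{2\tau E}\,\mathbb{E}\|YW\psi\|^2 .
\end{equation}
The last average has the form (\ref{eq:second}), with two changes. Each term carries a weight of modulus at most $(s_{ij}s_{lm})^{-1/2}$, and $v_0$ is replaced by $v^{abcd}=f^{eab}f^{ecd}$, of norm $N\sqrt D\le N^2$.

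\par To obtain a result uniform in $N$, I use the operator bound
\begin{equation}
\label{eq:tensor}
\left\|G^{abcd}\,T_i^aT_j^bT_l^cT_m^d\right\|_{op}\le64N\|G\|\qquad(i\ne j,\ l\ne m).
\end{equation}
Indeed, a line that comes from a quark or a gluon carries at most four fundamental or antifundamental indices. The operator is then a sum of at most $4^4$ terms, in which each generator acts on one index. The tensor $G^{abcd}\,t^a\otimes t^b\otimes t^c\otimes t^d$ has Hilbert-Schmidt norm $\|G\|/4$. When two generators act on the same index, their product is a contraction, which increases this norm by at most $\sqrt N$. There are at most two such contractions, and the Hilbert-Schmidt norm on the indices involved bounds the operator norm. This proves (\ref{eq:tensor}).

\par Write $A=s_{ij}+s_{lm}\ge2$, $B=s_{il}+s_{jm}$, $B'=s_{im}+s_{jl}$ and $u=(N-1)\tau\le1$. If $A$ is the smallest of the three weights, (\ref{eq:refined}) applies to $v$. In that case $a_2\ge2$ and $a_2\ge a_3/2\ge s_{il}/2$, so $a_2\ge(1+s_{il})/3$. Otherwise (\ref{eq:four}) applies with $a_1=\min(B,B')$. In both cases, using $Ae^{-uA}\le u^{-1}e^{-uA/2}$,
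\begin{equation}
\frac{\|e^{-\tau H_4}v\|}{\|v\|}\le e^{-uB/2}+e^{-uB'/2}+\frac{12\,e^{-uA/2}}{u\,(1+s_{il})}.
\end{equation}

\par This must be summed with the weights $(s_{ij}s_{lm})^{-1/2}$. Each of the first two terms is a symmetric matrix in the pairs $(ij)$ and $(lm)$, with row sums $\lesssim u^{-2}$ by (\ref{eq:sums}). It contributes $\lesssim u^{-2}\sum_{i\ne j}s_{ij}^{-1}\lesssim u^{-2}k\ln k$. In the third term, the sums over $j$ and $m$ give $u^{-1/2}$ each, and the sum over $i$ and $l$ gives $k\ln k$. Altogether,
\begin{equation}
\mathbb{E}\|YW\psi\|^2\lesssim N^3u^{-2}\,k\ln k .
\end{equation}
Put $x=E/N$ and choose $u=1/(1+x)$, so that $\tau E\le2$. Equation (\ref{eq:uncertainty}) becomes $k/\ln k\lesssim x(1+x)^2\le4\max(x,x^3)$. Since $k/\ln k>1$, this is (\ref{eq:growth}).

\par For the GW and HTL media, $s(r)$ grows more slowly than $r^2$, and the condition $\nu_i(w)\lesssim w$ can fail. When it does, the Coulomb tail supplies a stronger bound, through an inequality of Ingham type \cite{ingham}. Restoring units,
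\begin{equation}
E=\int_{\mathbf{q}}\gamma(\mathbf{q})\,\|T(\mathbf{q})\psi\|^2,\qquad T^a(\mathbf{q})=\sum_je^{i\mathbf{q}\cdot\mathbf{x}_j}T_j^a .
\end{equation}
Let $\phi$ vanish outside a disc of radius $d/2$, with $\phi(0)=1$. Let $\tilde\phi_i$ be the Fourier transform of $\phi(\mathbf{x}-\mathbf{x}_i)$, so that $T_i^a=\int_{\mathbf{q}}\tilde\phi_i\,T^a(\mathbf{q})$. The functions $\tilde\phi_i/\sqrt\gamma$ are orthogonal, because $1/\gamma$ is a polynomial in $\mathbf{q}^2$ and the discs are disjoint. Bessel's inequality gives
\begin{equation}
\label{eq:bessel}
Nk\le\sum_i\|T_i\psi\|^2\le E\int_{\mathbf{q}}\frac{|\tilde\phi|^2}{\gamma}.
\end{equation}
Take $\phi=(1-4\mathbf{x}^2/d_*^2)^2$ for $|\mathbf{x}|<d_*/2$ and zero elsewhere, with $d_*=\min(d,1/\mu)$. In both media, $\gamma_0$ times the last integral is at most
\begin{equation}
\int d^2\mathbf{x}\,|(\mu^2-\nabla^2)\phi|^2=\frac{256\pi}{3d_*^2}+\frac{8\pi\mu^2}{3}+\frac{\pi\mu^4d_*^2}{20}\le\frac{280}{d_*^2},
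\end{equation}
and hence
\begin{equation}
\label{eq:coulomb}
E\ge\frac{Nk\,\gamma_0d_*^2}{280}.
\end{equation}

\par Suppose first that $\mu d\le1$. By (\ref{eq:media}), $s(r)$ lies between two constant multiples of $\gamma_0r^2\ln(e/\mu r)$ for $\mu r\le1$. With $R^2=d/\mu$, this and monotonicity give $s(r)\gtrsim s\,\min(r,R)^2/d^2$.
\begin{itemize}
\item If $k\le R^2/d^2$, then $\nu_i(w)\lesssim w$. This follows from the area argument for $w$ below a small constant times $R^2/d^2$, and from $\nu_i\le k$ above it. The first part of this section then applies.
\item If $k>R^2/d^2=1/(\mu d)$, then $s\lesssim\gamma_0d^2\ln k$, and (\ref{eq:coulomb}) gives $E\gtrsim Nsk/\ln k$.
\end{itemize}

\par Suppose finally that $\mu d>1$. For GW, and for HTL with $\mu d<6$, one has $s\lesssim\gamma_0/\mu^2$, and (\ref{eq:coulomb}) gives $E\gtrsim Nsk$. For HTL with $\mu d\ge6$, take $\phi=\chi(\ln(\mu|\mathbf{x}|)/\ell)$, where $\ell=\ln(\mu d/2)$ and $\chi$ is a fixed smooth step from $1$ to $0$ on $[0,1]$. The integral in (\ref{eq:bessel}) is $\gamma_0^{-1}\int d^2\mathbf{x}\,[(\nabla^2\phi)^2+\mu^2(\nabla\phi)^2]\lesssim\mu^2/(\gamma_0\ell)\lesssim1/s$, so again $E\gtrsim Nsk$. This completes the proof of (\ref{eq:growth}) and of (b).

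\section{Colour flow}
\label{sec6}

\par By (\ref{eq:growth}), there is an absolute constant $k_0$ such that $E\ge Ns$ for all $k>k_0$ and all $N$. A correlation that decays more slowly than the antenna can therefore involve at most $k_0$ partons, however large the jet is. To finish the proof of (c), only the sectors with $3\le k\le k_0$ remain. These can be treated in the colour-flow basis, provided the errors are uniform in the geometry.

\par Each line can be realized as a space of traceless tensors with $p$ upper and $p$ lower indices, where $p=1$ or $2$. A singlet is a combination $\psi=\sum_\pi\psi_\pi|\pi\rangle$ of normalized colour flows, each of which joins upper to lower indices by between $k$ and $2k$ strings. The generators at the two ends of a string $\sigma$ act on $|\pi\rangle$ with opposite signs, so
\begin{equation}
J^a\psi=\sum_\pi\sum_{\sigma\in\pi}\psi_\pi\left(\xi_{i(\sigma)}-\xi_{j(\sigma)}\right)t_\sigma^a|\pi\rangle ,
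\end{equation}
where $i(\sigma)$ and $j(\sigma)$ are the lines joined by $\sigma$.

\par The flows $|\pi\rangle$ have Gram matrix $\mathbf{1}+O(1/N)$. By the Fierz identity, $t_\sigma^a|\pi\rangle$ equals $\sqrt{N/2}$ times the flow with an extra gluon inserted on $\sigma$, up to a relative correction $1/N$. Different pairs $(\pi,\sigma)$ give different flows, so these vectors have Gram matrix $(N/2)[\mathbf{1}+O(1/N)]$. Neither matrix depends on the $\xi_i$, and the errors depend only on $k_0$. Therefore
\begin{equation}
E=\|J\psi\|^2\ge\frac N2\left[1-O(1/N)\right]\sum_\pi|\psi_\pi|^2\sum_{\sigma\in\pi}s_{i(\sigma)j(\sigma)} .
\end{equation}
If a string of $\pi$ starts and ends on the same line, tracelessness gives $\langle\pi|\psi\rangle=0$, so $\psi_\pi=O(1/N)$. The other flows thus carry a weight $\sum|\psi_\pi|^2=1-O(1/N)$, and each has at least $k$ strings with $s_{ij}\ge s$. It follows that $E\ge[1-O(1/N)]\,Nks/2$. For $k\ge3$, this exceeds $Ns$ once $N\ge N_0$, which completes (c). No expansion in $n/N$ is involved, and the equality $\Delta_n=\Delta_{med}$ holds also for $n\gg N^2$.

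\par The medium is known to break the colour connections on which hadronization acts \cite{flow}. The bounds above quantify this for a whole jet, to all orders in opacity and at $N=3$. Let $|\chi\rangle$ be any normalized colour state, for instance a string with an arbitrary number of gluons. Since $\|\rho(0)-\rho_\infty\|\le1$, equation (\ref{eq:main}) gives
\begin{equation}
\left|\langle\chi|\rho(L)|\chi\rangle-\frac1{\mathcal{D}}\right|\le(1-\Delta_{med})^\kappa .
\end{equation}
The reduced density matrix of any subset of the partons also obeys (\ref{eq:H}). The same bound therefore holds for each subset, with its own smallest angle.

\par In the GW and HTL media, all colour measurements are controlled at once. Let $\rho_S$ be the part of $\rho$ whose lines form the set $S$. It is an orthogonal projection of the reduced density matrix on $S$, multiplied by the maximally mixed state of the other partons. Hence $\mathcal{D}\|\rho_S(0)\|^2\le D^{|S|}$. Bounding the trace norm by $\sqrt{\mathcal{D}}$ times the Hilbert-Schmidt norm and using (\ref{eq:coulomb}),
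\begin{equation}
\|\rho(L)-\rho_\infty\|_1^2\le\sum_{S\ne\emptyset}\left(De^{-2\Lambda}\right)^{|S|}\le\exp\left(nDe^{-2\Lambda}\right)-1,\qquad\Lambda=\frac{N}{280}\int_0^Ldt\,\gamma_0d_*^2 .
\end{equation}
In a static medium with $\mu\theta L\le1$, one has $\Lambda=N\gamma_0\theta^2L^3/840$. The length after which no colour measurement can distinguish the jet from $n$ independent partons then grows at most as $(\ln n)^{1/3}$.

\section{Summary}
\label{sec7}

The antenna decoherence parameter of the closest pair controls the full colour state of a jet with any number of partons. At finite $N$, every colour correlation decays at a rate that is at least a fixed fraction of the antenna rate. This fraction exceeds $1/19$ for $N=3$ in the harmonic approximation, and it is an absolute constant for the GW and HTL media. Correlations among sufficiently many partons decay faster than the antenna, so the slowest one involves a bounded number of them. The antenna law is exact for three partons, for four quarks or antiquarks, and for all multiplicities when $N\ge N_0$.

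\par The results assume eikonal trajectories and a Gaussian medium, with no radiation during the propagation. The constants $b$ and $N_0$ were not evaluated, and the estimates used here would give a large $N_0$. Whether $\Delta_n=\Delta_{med}$ holds for all $n$ already at $N=3$ remains open.

\end{document}
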